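\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\title{When can the logarithm be dropped\\ from the decay rate of a semigroup?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Batty and Duyckaerts estimated the decay of a bounded $C_0$-semigroup in terms
of the growth of its resolvent along the imaginary axis. Their estimate contains
a logarithmic factor. For polynomial resolvent growth, Borichev and Tomilov
removed this factor on Hilbert spaces and showed that it is needed on a specially
constructed Banach space. We prove that it is needed in full on every
infinite-dimensional $L^p$ space with $1\le p<\infty$, $p\ne2$, and for every
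rate of resolvent growth. The same method determines the loss of smoothness in
the Gearhart--Pr\"uss theorem on every Banach space $Y$ isomorphic to some
$\ell^r(Y)$. On $L^p$ this loss is exactly $|1/p-1/p'|$, so the Fourier type in
the Weis--Wrobel theorem cannot be replaced by type and cotype. We also show that
the Borichev--Tomilov theorem holds on all subspaces of $\ell^2(Y)$ only if $Y$
is isomorphic to a Hilbert space.
\end{abstract}

\section{Introduction}
Let $T=(T(t))_{t\ge0}$ be a $C_0$-semigroup with generator $A$ on a complex
Banach space $X$, and let $R(\lambda,A):=(\lambda-A)^{-1}$. For a continuous
nondecreasing function $M:[0,\infty)\to[1,\infty)$, put
\[
M_{\log}(s):=M(s)\big(\log(1+M(s))+\log(1+s)\big).
\]
We call $T$ \emph{$M$-admissible} if $T$ is bounded, $A$ has no spectrum on
$i\mathbb R$, and $\|R(is,A)\|\le M(|s|)$ for all $s\in\mathbb R$. Two basic
results describe the decay of the classical orbits of such a semigroup.

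\begin{theorem}[\cite{BD08}, \cite{BT10}]\label{th:known}
Let $T$ be $M$-admissible.
\begin{enumerate}
\item[(a)] There are $c,C>0$ such that
$\|T(t)A^{-1}\|\le C/M_{\log}^{-1}(ct)$ for all large $t$.
\item[(b)] If $X$ is a Hilbert space and $M(s)=O(s^\alpha)$ as $s\to\infty$,
where $\alpha>0$, then $\|T(t)A^{-1}\|=O(t^{-1/\alpha})$.
\end{enumerate}
\end{theorem}

For $M(s)=(1+s)^\alpha$, part (a) gives only the rate $(\log t/t)^{1/\alpha}$.
Borichev and Tomilov \cite{BT10} showed that this rate is sharp for a shift on a
specially normed space of bounded uniformly continuous functions. Debruyne and
Seifert \cite{DS19} obtained such examples for more general $M$, and Rozendaal,
Seifert and Stahn \cite{RSS19} extended part (b) beyond polynomial growth; see
the survey \cite{CST20}. Rozendaal and Veraar \cite{RV18} proved decay estimates
that take the geometry of $X$ into account. To our knowledge, it has remained
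open whether the logarithm can be removed, or at least weakened, on $L^p$ with
$1<p<\infty$, $p\ne 2$, or on uniformly convex or UMD spaces. We show that it
cannot.

\begin{theorem}[Main result]\label{th:main}
Let $1\le p<\infty$, $p\ne2$, and let $X$ contain a complemented subspace
isomorphic to $\ell^p$. For every continuous nondecreasing
$M:[0,\infty)\to[1,\infty)$ there are an $M$-admissible semigroup on $X$ and
constants $c,C>0$ such that
\[
\|T(t)A^{-1}\|\ge\frac{c}{M_{\log}^{-1}(Ct)}\quad\text{for all large }t.
\]
In particular, for $M(s)=(1+s)^\alpha$ the norm $\|T(t)A^{-1}\|$ is of exact
order $(\log t/t)^{1/\alpha}$.
\end{theorem}

Every infinite-dimensional space $L^p(\Omega)$ satisfies the hypothesis.

There is a parallel problem for exponential rates. Let $s_0(A)$ be the infimum of
all $a$ such that $R(\lambda,A)$ exists and is bounded on
$\operatorname{Re}\lambda>a$. For $\beta\ge0$ and a large fixed $\omega$, let
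$\omega_\beta(T)$ be the infimum of all $a$ such that
$\|T(t)(\omega-A)^{-\beta}\|=O(e^{at})$. On Hilbert spaces, the
Gearhart--Pr\"uss theorem states that $\omega_0(T)=s_0(A)$ (see
\cite[Section~V.1]{EN00}). Write $1/p+1/p'=1$, and recall that $X$ has Fourier
type $p\in[1,2]$ if the Fourier transform maps $L^p(\mathbb R;X)$ boundedly into
$L^{p'}(\mathbb R;X)$.

\begin{theorem}[\cite{WW96}]\label{th:WW}
If $X$ has Fourier type $p$, then $\omega_{1/p-1/p'}(T)\le s_0(A)$.
\end{theorem}

This exponent is attained on $L^p\cap L^{p'}$ by Arendt's dilation semigroup
\cite{A95,WW96}. It is also known that the Gearhart--Pr\"uss theorem fails on
$L^p$ (see \cite{A95,M96}). If $X$ has type $p$ and cotype $q$, then
$\omega_{1/p-1/q}(T)$ is bounded by the abscissa of $R$-boundedness of the
resolvent \cite{N09,RV18}, whereas the known estimate in terms of $s_0$ is
$\omega_{2/p-2/q}(T)\le s_0(A)$ \cite{RV18}. These results leave open whether
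\begin{equation}\label{eq:conj}
\omega_{1/p-1/q}(T)\le s_0(A)
\end{equation}
always holds. On $L^p$, this would halve the exponent in Theorem~\ref{th:WW}.
The following quantity decides the matter.

\begin{definition}
For a Banach space $Y\ne\{0\}$, let
\[
\mu_N(Y):=\sup\sum_{|k|\le N}\|\widehat f(k)\|_Y\|\widehat g(k)\|_{Y^*},
\qquad
\gamma(Y):=\limsup_{N\to\infty}\frac{\log\mu_N(Y)}{\log N},
\]
where the supremum is over all trigonometric polynomials $f$ and $g$ with values
in the closed unit balls of $Y$ and $Y^*$, respectively.
\end{definition}

The sequence $\mu_N(Y)$ is nondecreasing and $1\le\mu_N(Y)\le2N+1$. Hence
$0\le\gamma(Y)\le1$, and the upper limit may be taken along $N=2^K$.

\begin{theorem}\label{th:loss}
Let $Y\ne\{0\}$ be a Banach space and $1\le r<\infty$.
\begin{enumerate}
\item[(a)] If $\gamma(Y)<\beta\le1$, then $\omega_\beta(T)\le s_0(A)$ for every
$C_0$-semigroup on $Y$.
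\item[(b)] There is a $C_0$-semigroup on $\ell^r(Y)$ such that
$\omega_\beta(T)>s_0(A)$ whenever $0\le\beta<\gamma(Y)$.
\end{enumerate}
\end{theorem}

Thus $\gamma(Y)$ is the critical exponent whenever $Y$ is isomorphic to
$\ell^r(Y)$.

\begin{corollary}\label{co:Lp}
Let $1\le p<\infty$ and $\dim L^p(\Omega)=\infty$. The inequality
$\omega_\beta(T)\le s_0(A)$ holds for all $C_0$-semigroups on $L^p(\Omega)$ if
and only if $\beta\ge|1/p-1/p'|$. In particular, the type--cotype estimate
\eqref{eq:conj} fails on $L^p(\Omega)$ for every $p\neq2$.
\end{corollary}

Our wave packets are analogues of those in the work of Karlovich and Shargorodsky \cite{KS19} on
lower bounds for Fourier multipliers. They test a multiplier on a long wave
packet, on which it acts almost as a scalar. The cost of this test is a doubling
constant. Since such constants multiply along a chain of scales, their weak
doubling property forces the cost down to one. In our setting, testing on wave
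packets shows what a resolvent bound controls, namely one frequency at a time.
Our doubling costs accumulate along a chain of scales. On $L^p$, $p<2$, splitting a
function into packets that are $2^\nu$ times longer costs a factor of order
$2^{\nu(2/p-1)}$, but it costs only a constant on a single frequency. We build a
semigroup that performs one doubling per unit of time. A band of $2^K$
frequencies leaves room for $K$ doublings, and this produces the logarithm.

Two other ingredients are borrowed. Direct sums of nilpotent blocks shifted along
the imaginary axis go back to Zabczyk \cite{Z75}. The use of the resolvent as a
Fourier multiplier acting on truncated orbits is familiar from
\cite{LM95,WW96,RV18}.

Section~\ref{sec:aux} contains estimates for nilpotent perturbations of a
discrete rotation. In Section~\ref{sec:packets} we introduce the wave packets and
estimate their doubling constants. Theorem~\ref{th:main} is proved in
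Section~\ref{sec:proof}, and Theorem~\ref{th:loss} and Corollary~\ref{co:Lp} in
Section~\ref{sec:WW}. In Section~\ref{sec:Hilbert} we characterize Hilbert spaces
by the absence of either loss. Section~\ref{sec:remarks} records two questions
that we do not settle.

\section{Auxiliary results}\label{sec:aux}
\subsection{A discrete rotation and its nilpotent perturbations}
Throughout, $1\le r<\infty$ and
\[
K\in\mathbb N,\qquad N:=2^K,\qquad Q:=256N^4=16^{K+2}.
\]
For $k\in\mathbb Z_Q:=\mathbb Z/Q\mathbb Z$, we write $|k|$ for the distance from
$k$ to $Q\mathbb Z$, and we represent $k$ by an integer in $(-Q/2,Q/2]$.

Let $S$ be a linear isometry of a Banach space $Z$ with $S^Q=I$. Put
\[
P_k:=\frac1Q\sum_{l=0}^{Q-1}e^{-2\pi ikl/Q}S^l,\qquad
G:=\frac Q{2\pi}(S-I),\qquad
\lambda_k:=\frac Q{2\pi}\big(e^{2\pi ik/Q}-1\big).
\]
The $P_k$ are contractive projections with sum $I$, and $GP_k=\lambda_kP_k$.
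Moreover, $\operatorname{Re}\lambda_k\le0$, $\|G\|\le Q/\pi$, and
$\|e^{tG}\|\le1$ for $t\ge0$. We say that $z\in Z$ has \emph{low frequency} if
$P_kz=0$ whenever $|k|\ge2N$.

\begin{lemma}\label{le:low}
If $z$ has low frequency and $0\le t\le2K+1$, then $\|e^{tG}z\|\ge\|z\|/2$.
\end{lemma}
\begin{proof}
Let $l:=\lfloor tQ/(2\pi)\rfloor$. We have $|\lambda_k-ik|\le\pi k^2/Q$ and
$t\le3N/2$. The exponential function is $1$-Lipschitz on the closed left
half-plane, so for $|k|<2N$,
\[
|e^{t\lambda_k}-e^{2\pi ikl/Q}|\le\frac{\pi tk^2+2\pi|k|}{Q}\le\frac{7\pi N^3}{Q}.
\]
Summing over these $k$, we get
$\|e^{tG}z-S^lz\|\le28\pi N^4Q^{-1}\|z\|\le\|z\|/2$. It remains to recall that
$S^l$ is an isometry.
\end{proof}

\begin{lemma}\label{le:res}
Let $B$ be a bounded nilpotent operator commuting with $S$, and suppose that for
some $\rho>0$,
\begin{equation}\label{eq:single}
\|B^\nu P_k\|\le3\rho^\nu\quad\text{for all }\nu\ge1,\ k\in\mathbb Z_Q.
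\end{equation}
If $a\ge1$, $a>\rho$ and $\operatorname{Re}\lambda\ge a$, then
$\|R(\lambda,G+B)\|\le1+102a\rho/(a-\rho)$.
\end{lemma}
\begin{proof}
Let $\lambda_{k_0}$ be a point nearest to $\lambda$ among the $\lambda_k$. Then
\[
2|\lambda-\lambda_k|\ge|\lambda_k-\lambda_{k_0}|
=\frac Q\pi\sin\frac{\pi|k-k_0|}{Q}\ge\frac2\pi|k-k_0|.
\]
Also $|\lambda-\lambda_k|\ge a\ge1$ for all $k$. Hence
$\sum_k|\lambda-\lambda_k|^{-2}\le1+\pi^4/3<34$. Since $B$ is nilpotent and
commutes with $G$,
\[
R(\lambda,G+B)=R(\lambda,G)+\sum_{\nu\ge1}\sum_k(\lambda-\lambda_k)^{-\nu-1}B^\nu P_k.
\]
The first term has norm at most $1$. The inner sum has norm at most
$3\cdot34\rho^\nu a^{1-\nu}$. Summation over $\nu$ gives the result.
\end{proof}

\subsection{Ladders}
\begin{definition}
A \emph{ladder of length $d$} is an $\ell^r$-sum $Z=F_0\oplus\dots\oplus F_d$ of
Banach spaces, together with an isometry $S$ as above that preserves each $F_l$
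and a bounded operator $B$ commuting with $S$, such that $BF_l\subseteq F_{l+1}$
for $l<d$ and $BF_d=\{0\}$.
\end{definition}

The norms of $B^\nu$ and $B^\nu P_k$ on $Z$ are the maxima of their norms on the
spaces $F_l$.

\begin{lemma}\label{le:ladder}
Consider a ladder of length $d\le K$ that satisfies \eqref{eq:single} with
$\rho<1$. Suppose that $\|B^\nu\|\le b$ for all $\nu\ge0$, and that
$\|B^dz\|\ge1/b$ for some unit vector $z\in F_0$ of low frequency. Then
$H:=G+B-I$ satisfies
\begin{align}
\|e^{tH}\|&\le b &&(t\ge0),\label{eq:H1}\\
\|R(\lambda,H)\|&\le1+102\rho/(1-\rho) &&(\operatorname{Re}\lambda\ge0),\label{eq:H2}\\
\|e^{tH}\|&\ge1/(8b^3) &&(0\le t\le d/4).\label{eq:H3}
\end{align}
\end{lemma}
\begin{proof}
The identity $e^{tH}=e^{tG}e^{-t}\sum_\nu t^\nu B^\nu/\nu!$ gives \eqref{eq:H1}.
Lemma~\ref{le:res} with $a=1$ gives \eqref{eq:H2}.

Put $z_l:=B^lz$ and $x:=z_0+\dots+z_d$. Then $b^{-2}\le\|z_l\|\le b$, so
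$\|x\|\le b(d+1)^{1/r}$. Further,
\[
e^{t(B-I)}x=\sum_{l=0}^d\pi_l(t)z_l,\qquad
\pi_l(t):=e^{-t}\sum_{\nu=0}^l\frac{t^\nu}{\nu!}\ge1-\frac t{l+1},
\]
by Markov's inequality for the Poisson distribution. If $t\le d/4$, then
$\pi_l(t)\ge1/2$ for all $l\ge d/2$, and there are at least $(d+1)/2$ such
indices. Therefore $\|e^{t(B-I)}x\|\ge(d+1)^{1/r}/(4b^2)$. This vector has low
frequency, so Lemma~\ref{le:low} yields \eqref{eq:H3}.
\end{proof}

\subsection{Direct sums of shifted blocks}
Let $A_n$ be bounded operators on Banach spaces $Z_n$ with
$\|e^{tA_n}\|\le Ce^{at}$ for all $n$ and $t\ge0$. Then $\bigoplus e^{tA_n}$ is a
$C_0$-semigroup on the $\ell^r$-sum of the $Z_n$. Its generator is
$A=\bigoplus A_n$ with the maximal domain, and
$\|R(\lambda,A)\|=\sup_n\|R(\lambda,A_n)\|$ whenever this supremum is finite.

\begin{lemma}\label{le:sum}
Let bounded operators $H_n$ on $Z_n$ satisfy \eqref{eq:H1} and \eqref{eq:H2} with
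$b$ and $\rho$ independent of $n$. Let $\xi_n\ge1$ and
$\|H_n\|\le\xi_nM(\xi_n)$. Then
\[
A:=\bigoplus_nA_n,\qquad A_n:=M(\xi_n)^{-1}H_n+3i\xi_nI,
\]
generates a $C_\rho M$-admissible semigroup, where $C_\rho:=1+102\rho/(1-\rho)$,
and for all $n$ and $t\ge0$,
\[
\|T(t)A^{-1}\|\ge\frac1{4\xi_n}\big\|e^{tH_n/M(\xi_n)}\big\|.
\]
\end{lemma}
\begin{proof}
The semigroup is bounded by \eqref{eq:H1}. If $|s|\ge\xi_n$, then \eqref{eq:H2}
gives $\|R(is,A_n)\|\le C_\rho M(\xi_n)\le C_\rho M(|s|)$. If $|s|<\xi_n$, then
$|s-3\xi_n|>2\xi_n$, while $\|A_n-3i\xi_nI\|\le\xi_n$. In this case the Neumann
series gives $\|R(is,A_n)\|\le1/\xi_n\le1$. Finally,
$\|e^{tA_n}A_n^{-1}\|\ge\|e^{tA_n}\|/\|A_n\|$ and $\|A_n\|\le4\xi_n$.
\end{proof}

\section{Wave packets and their doubling constants}\label{sec:packets}
\subsection{Decomposition into packets of a given length}
Let $\Gamma$ be the subgroup of order $Q$ of
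$\mathbb T=\mathbb R/2\pi\mathbb Z$, with normalized counting measure. For a
Banach space $Y$, let $E:=L^r(\Gamma;Y)$ and
$(Su)(\theta):=u(\theta+2\pi/Q)$. Then
$(P_ku)(\theta)=\widehat u(k)e^{ik\theta}$. For a function $m$ on $\mathbb Z_Q$
whose values are scalars or bounded operators on $Y$, put
$m(D):=\sum_km(k)P_k$.

For $0\le j\le K$ and $n\in I_j:=\mathbb Z/(2^{-j}Q)\mathbb Z$, define
\[
\varphi_{j,n}(k):=\max\{0,\,1-2^{-j}|k-2^jn|\},\qquad
\psi_{j,n}:=\varphi_{j,n-1}+\varphi_{j,n}+\varphi_{j,n+1}.
\]
Then
\[
\sum_n\varphi_{j,n}=1,\qquad\sum_n\psi_{j,n}=3,\qquad
0\le\psi_{j,n}\le1,\qquad\psi_{j,n}\varphi_{j,n}=\varphi_{j,n}.
\]
Let $\Phi_h(\theta):=\sum_{|k|<h}(1-|k|/h)e^{ik\theta}$ be the Fej\'er kernel.
For $h\le2N$, every translate of $\Phi_h$ takes values in $[0,h]$ and has mean
$1$ over $\Gamma$. Hence
\begin{equation}\label{eq:Fejer}
\|\Phi_h(\theta+\cdot)\|_{L^p(\Gamma)}\le h^{1/p'}\qquad(\theta\in\mathbb T,\ 1\le p<\infty).
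\end{equation}
The operator $\varphi_{j,n}(D)$ is convolution with the wave packet
$e^{i2^jn\theta}\Phi_{2^j}(\theta)$, whose length is about $2^{-j}$. Thus
$\|\varphi_{j,n}(D)\|\le1$ and $\|\psi_{j,n}(D)\|\le3$.

Let $E_j:=\ell^r(I_j;E)$, with $S$ acting on each coordinate. Define
$W_j:E\to E_j$ and $V_j:E_j\to E$ by
\[
W_ju:=(\varphi_{j,n}(D)u)_n,\qquad V_j(u_n)_n:=\sum_n\psi_{j,n}(D)u_n.
\]
These operators commute with $S$. The properties of $\varphi_{j,n}$ and
$\psi_{j,n}$ listed above give
\begin{equation}\label{eq:VW}
V_jW_j=I,\qquad\|W_jP_k\|\le1,\qquad\|V_jP_k\|\le3.
\end{equation}
If $u\in E$ has low frequency, then $\varphi_{K,n}(D)u=0$ for $|n|>2$. The
remaining five terms have sum $u$. Therefore
\begin{equation}\label{eq:top}
\tfrac15\|u\|\le\|W_Ku\|\le5\|u\|.
\end{equation}

\subsection{The cost of changing the length}
The operator $W_{j-1}V_j$ passes to packets of twice the length. By
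\eqref{eq:VW}, products of such operators telescope, and their norms on a single
frequency stay bounded. The next lemma estimates their full norms.

\begin{lemma}\label{le:doubling}
Let $0\le j,j'\le K$.
\begin{enumerate}
\item[(a)] If $|j-j'|=1$, then $\|W_{j'}V_j\|\le30$. If $\|m(k)\|\le1$ for all
$k$, then $\|W_0m(D)V_0\|\le3$.
\item[(b)] If $Y=\mathbb C$, $r=p\in[1,2]$ and $j'\le j$, then
$\|W_{j'}V_j\|\le18\cdot2^{(2/p-1)(j-j')}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $W_{j'}V_j$ is a matrix with entries
$\varphi_{j',n'}(D)\psi_{j,n}(D)$, each of norm at most $3$. An entry vanishes
unless
\begin{equation}\label{eq:overlap}
|2^{j'}n'-2^jn|<2^{j'}+2^{j+1}.
\end{equation}

(a) If $|j-j'|=1$, then \eqref{eq:overlap} leaves at most ten nonzero entries in
each row and each column. The first estimate follows from the Schur test. Since
$\varphi_{0,n'}(D)=P_{n'}$, the entries of $W_0m(D)V_0$ are $m(n')P_{n'}$ for
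$n'-n\in\{-1,0,1\}$ and zero otherwise. This gives the second estimate.

(b) By \eqref{eq:overlap}, each column has at most
$2+2^{j-j'+2}\le6\cdot2^{j-j'}$ nonzero entries. This proves the case $p=1$. For
$p=2$, Parseval's identity gives $\|W_{j'}\|\le1$ and $\|V_j\|\le\sqrt3$, because
$\sum_{n}\varphi_{j',n}^2\le1$ and $\sum_n\psi_{j,n}^2\le3$. The Riesz--Thorin
theorem, applied to the spaces $E_j=L^p(I_j\times\Gamma)$, gives the remaining
cases.
\end{proof}

\section{Proof of the main result}\label{sec:proof}
\subsection{Finite-dimensional blocks}
\begin{lemma}\label{le:blocks}
Let $1\le p<\infty$, $p\ne2$, and $\gamma:=|1/p-1/p'|$. For every
$K\in\mathbb N$ there is an operator $H_K$ on a finite-dimensional $\ell^p$ space
such that $\|H_K\|\le16^{K+2}$ and \eqref{eq:H1}--\eqref{eq:H3} hold with
$b=18$, $\rho=2^{-\gamma}$ and $d=K$.
\end{lemma}
\begin{proof}
All these estimates are preserved on passing to the adjoint. We may therefore
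assume that $p<2$, so that $\gamma=2/p-1$.

Take $Y=\mathbb C$ and $r=p$. Let $F_l:=E_{K-l}$ for $0\le l\le K$, and define a
ladder by
\[
B|_{F_l}:=2^{-\gamma}W_{K-l-1}V_{K-l}\qquad(0\le l<K).
\]
Its underlying space is isometric to a finite-dimensional $\ell^p$ space. By
\eqref{eq:VW},
\[
B^\nu|_{F_l}=2^{-\gamma\nu}W_{K-l-\nu}V_{K-l}\qquad(1\le\nu\le K-l).
\]
Hence \eqref{eq:single} holds with $\rho=2^{-\gamma}$, and
Lemma~\ref{le:doubling}(b) gives $\|B^\nu\|\le18$.

Let $u(\theta):=(e^{-iN\theta}+1+e^{iN\theta})\Phi_N(\theta)$. Then
$\widehat u=\psi_{K,0}$. So $u$ has low frequency and $\widehat u(k)=1$ for
$|k|\le N$. By \eqref{eq:Fejer} and \eqref{eq:top},
\[
\|W_Ku\|\le15N^{1/p'},\qquad\text{while}\qquad\|W_0u\|\ge(2N+1)^{1/p}.
\]
For $z:=W_Ku/\|W_Ku\|\in F_0$, we obtain
\[
\|B^Kz\|=N^{-\gamma}\frac{\|W_0u\|}{\|W_Ku\|}
\ge\frac1{15}N^{-\gamma+1/p-1/p'}=\frac1{15}.
\]
Thus Lemma~\ref{le:ladder} applies with $b=18$. The resulting operator $H_K$ has
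norm at most $Q/\pi+19\le Q=16^{K+2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
First let $X=\ell^p$. For $n\ge12$, put $\xi_n:=2^n$, and let $K_n$ be the
largest integer with $16^{K_n+2}\le\xi_nM(\xi_n)$. Then $K_n\ge1$ and
$\xi_nM(\xi_n)<16^{K_n+3}\le16^{4K_n}$. It follows that
\begin{equation}\label{eq:Kn}
M_{\log}(\xi_n)\le2M(\xi_n)\log\big(\xi_nM(\xi_n)\big)\le24K_nM(\xi_n).
\end{equation}
Apply Lemma~\ref{le:sum}, with $r=p$, to the operators $H_{K_n}$ of
Lemma~\ref{le:blocks}. We obtain a $C_\rho M$-admissible semigroup on a space
isometric to $\ell^p$.

For large $t$, let $s:=M_{\log}^{-1}(96t)$ and choose $n\ge12$ with
$\xi_n/2<s\le\xi_n$. Then $96t\le M_{\log}(\xi_n)$, so \eqref{eq:Kn} gives
$t/M(\xi_n)\le K_n/4$. By Lemma~\ref{le:sum} and \eqref{eq:H3},
\[
\|T(t)A^{-1}\|\ge\frac1{32\cdot18^3\,\xi_n}
\ge\frac1{64\cdot18^3\,M_{\log}^{-1}(96t)}.
\]

For general $X$, transfer this semigroup to the complemented copy of $\ell^p$ and
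let it act as $e^{-t}I$ on a complement. The result is $\kappa M$-admissible for
some $\kappa\ge1$, and the lower bound persists with a different constant. Now
replace $A$ by $\kappa A$. Since
\[
\|R(is,\kappa A)\|=\kappa^{-1}\|R(is/\kappa,A)\|\le M(|s|),
\]
the new semigroup is $M$-admissible. Only the constants in the lower bound
change.

The last assertion follows from Theorem~\ref{th:known}(a), because
$M_{\log}^{-1}(t)$ is of order $(t/\log t)^{1/\alpha}$ when
$M(s)=(1+s)^\alpha$. \qed

\section{On optimality of the Weis--Wrobel exponent}\label{sec:WW}
We use two standard facts about fractional powers (see
\cite[Section~II.5]{EN00}). For $0<\beta\le1$, the orbit of each vector in the
domain of $(\omega-A)^\beta$ is $\beta$-H\"older continuous on bounded intervals.
For $0\le\beta\le1$ and $z$ in the domain of $A$,
\begin{equation}\label{eq:moment}
\|(\omega-A)^\beta z\|\le C\|z\|^{1-\beta}\|(\omega-A)z\|^\beta.
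\end{equation}

\subsection{Testing a semigroup on wave packets}
\begin{lemma}\label{le:test}
Suppose that $s_0(A)<0$ and $\chi\in C_0^\infty(-3,1)$. There is a constant $C$
such that for all $\tau\ge3$, $\xi\in\mathbb R$ and $x\in Y$,
\[
\left\|\int_{\mathbb R}\chi(w)e^{-i\xi w}T(\tau+w)x\,dw\right\|\le C\|x\|.
\]
\end{lemma}
\begin{proof}
The entire function $\widetilde\chi(\lambda):=\int\chi(w)e^{\lambda w}\,dw$
decays rapidly in vertical strips. Let $a>\max\{\omega_0(T),0\}$. By Fourier
inversion and Fubini's theorem, the integral in question equals
\[
\frac1{2\pi i}\int_{\operatorname{Re}\lambda=a}
e^{\lambda\tau}\widetilde\chi(\lambda-i\xi)R(\lambda,A)x\,d\lambda.
\]
The resolvent is analytic and bounded on $\operatorname{Re}\lambda\ge0$, so we
may move the contour to $i\mathbb R$. There $|e^{\lambda\tau}|=1$, and the
integral of $|\widetilde\chi(\lambda-i\xi)|$ does not depend on $\xi$.
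\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:loss}(a)]
After subtracting a constant from $A$, it suffices to show the following: if
$s_0(A)<0$, then the orbit of every $x$ in the domain of $(\omega-A)^\beta$ is
bounded. The uniform boundedness principle then gives $\omega_\beta(T)\le0$.

Choose $\chi\in C_0^\infty(-3,1)$ equal to $1$ on $[-2,0]$, and
$\eta\in C_0^\infty(0,1)$ with $\int\eta=2\pi$. For $y\in Y^*$ with $\|y\|\le1$
and $\tau\ge3$, put
\[
f(v):=\eta(v)T(v)x,\qquad g(u):=\eta(u)T(u)^*y,\qquad h(w):=\chi(w)T(\tau+w),
\]
and extend these functions $2\pi$-periodically from $(-\pi,\pi]$. The semigroup
law gives
\[
\langle h(-u-v)f(v),g(u)\rangle=\eta(u)\eta(v)\langle T(\tau)x,y\rangle .
\]
Average this identity over $\mathbb T^2$. The Fej\'er means of $h$ are uniformly
bounded and converge strongly to $h$. Hence
\[
\langle T(\tau)x,y\rangle=\lim_{n\to\infty}\sum_{|k|<n}
\Big(1-\frac{|k|}n\Big)\langle\widehat h(k)\widehat f(k),\widehat g(k)\rangle,
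\]
where $\widehat g(k)$ is a weak$^*$ integral. By Lemma~\ref{le:test},
\begin{equation}\label{eq:triple}
|\langle T(\tau)x,y\rangle|\le C\sum_{k\in\mathbb Z}\|\widehat f(k)\|\,\|\widehat g(k)\|,
\end{equation}
with $C$ independent of $\tau$ and $y$.

Passing to Fej\'er means shows that the inequality defining $\mu_N(Y)$ also holds
for continuous $f$ and bounded weak$^*$ continuous $g$. Apply it to $g$ and
$f(\cdot+\pi/N)-f$. The latter function has supremum norm $O(N^{-\beta})$, and
$|e^{i\pi k/N}-1|\ge1$ for $N/2\le|k|\le N$. Therefore
\[
\sum_{N/2\le|k|\le N}\|\widehat f(k)\|\,\|\widehat g(k)\|\le C_xN^{-\beta}\mu_N(Y).
\]
Since $\beta>\gamma(Y)$, these bounds are summable over $N=2^K$. So the
right-hand side of \eqref{eq:triple} is bounded independently of $\tau$ and $y$.
\end{proof}

\subsection{Factoring a multiplier into doublings}
\begin{proof}[Proof of Theorem~\ref{th:loss}(b)]
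Fix $K$ and write $\mu_N=\mu_N(Y)$. Take a pair of polynomials for which the sum
defining $\mu_N$ is at least $\mu_N/2$, and convolve both with $\Phi_{2N}$. We
obtain polynomials $f,g$ of degree less than $2N$, with values in the unit balls,
such that
\[
\sum_{|k|\le N}\|\widehat f(k)\|\,\|\widehat g(k)\|\ge\mu_N/8.
\]
For $|k|\le N$, choose contractions $m(k)$ on $Y$, of rank at most one, such that
\[
\langle m(k)\widehat f(k),\widehat g(k)\rangle\ge\tfrac12\|\widehat f(k)\|\,\|\widehat g(k)\|.
\]
Put $m(k):=0$ for the other $k$, and regard $f$ as an element of
$E=L^r(\Gamma;Y)$. Then
\begin{equation}\label{eq:mf}
\|m(D)f\|_E\ge\frac1Q\sum_{\theta\in\Gamma}\langle(m(D)f)(\theta),g(-\theta)\rangle
=\sum_{|k|\le N}\langle m(k)\widehat f(k),\widehat g(k)\rangle\ge\frac{\mu_N}{16}.
\end{equation}

Let $Z_K$ be the ladder of length $d:=2K+1$ whose spaces $F_0,\dots,F_d$ are
\[
E_K,\ E_{K-1},\ \dots,\ E_0,\ E_0,\ E_1,\ \dots,\ E_K.
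\]
The step of $B$ from the first copy of $E_0$ to the second is $W_0m(D)V_0$. Every
other step, from $E_j$ to $E_{j'}$, is $W_{j'}V_j$. By
Lemma~\ref{le:doubling}(a), $\|B\|\le30$. By \eqref{eq:VW}, every product of
consecutive steps has the form $W_{j'}V_j$ or $W_{j'}m(D)V_j$. Hence
\eqref{eq:single} holds with $\rho=1$.

Let $A_K:=G+B$ on $Z_K$, and $A:=\bigoplus_KA_K$. The $\ell^r$-sum of the spaces
$Z_K$ is isometric to $\ell^r(Y)$. Since $\|e^{tA_K}\|\le e^{30t}$, the operator
$A$ generates a $C_0$-semigroup. Lemma~\ref{le:res}, applied with each $a>1$,
shows that $s_0(A)\le1$.

Now let $z:=W_Kf\in F_0\subset Z_K$. Then $\|z\|\le5$ by \eqref{eq:top}.
Bernstein's inequality gives $\|Gf\|_E\le\sup_\theta\|f'(\theta)\|\le2N$, so
$\|Az\|\le10N+150$. By \eqref{eq:moment},
$\|(\omega-A)^\beta z\|\le CN^\beta$ with $C$ independent of $K$. On the other
hand, $B^dz=W_Km(D)f$. Lemma~\ref{le:low}, \eqref{eq:top} and \eqref{eq:mf} give
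\[
\|T(t)z\|\ge\frac12\|e^{tB}z\|\ge\frac{t^d}{2\,d!}\|B^dz\|
\ge\frac{t^d\mu_N}{160\,d!}\qquad(0\le t\le d).
\]

Let $0\le\beta<\delta<\gamma(Y)$. Then $\mu_N\ge N^\delta$ for infinitely many
$K$. For these $K$, take $t_K:=d/\kappa$, where $\kappa:=2^{(\delta-\beta)/2}>1$.
Since $N^{\delta-\beta}=\kappa^{d-1}$ and $d!\le e\sqrt d\,(d/e)^d$, we get
\[
\|T(t_K)(\omega-A)^{-\beta}\|\ge c\,\frac{N^{\delta-\beta}d^d}{\kappa^d\,d!}
\ge c'\frac{e^{d}}{\sqrt d}=c'\frac{e^{\kappa t_K}}{\sqrt{\kappa t_K}},
\]
with $c,c'>0$ independent of $K$. Thus $\omega_\beta(T)\ge\kappa>1\ge s_0(A)$.
\end{proof}

\subsection{The case of Lebesgue spaces}
\begin{proof}[Proof of Corollary~\ref{co:Lp}]
Let $s:=\min\{p,p'\}$. The space $L^p(\Omega)$ has Fourier type $s$, so
sufficiency follows from Theorem~\ref{th:WW}.

For necessity, consider the trigonometric polynomials
\[
u(\theta):=\Phi_{2N}(\theta+\cdot)\in L^s(\Gamma),\qquad
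v(\theta):=(e^{ik\theta})_{|k|\le N}\in\ell^{s'}_{2N+1}.
\]
By \eqref{eq:Fejer}, both have supremum norm at most $(2N+1)^{1/s'}$. For
$|k|\le N$, we have $\|\widehat u(k)\|\ge1/2$ and $\|\widehat v(k)\|=1$. One of
the two target spaces embeds isometrically into $\ell^p$, and the other into
$(\ell^p)^*$. Hence
\[
\mu_N(\ell^p)\ge\tfrac12(2N+1)^{1-2/s'},\qquad\text{so}\qquad
\gamma(\ell^p)\ge|1/p-1/p'|.
\]
Apply Theorem~\ref{th:loss}(b) with $Y=\ell^p$ and $r=p$. The space
$\ell^p(\ell^p)$ is isometric to $\ell^p$, which is complemented in
$L^p(\Omega)$. Extend the semigroup by the identity on a complement. This
preserves the inequalities $s_0(A)\le1<\omega_\beta(T)$ for
$\beta<|1/p-1/p'|$.

Finally, $L^p(\Omega)$ has type $\min\{p,2\}$ and cotype $\max\{p,2\}$. The
corresponding exponent in \eqref{eq:conj} is $|1/p-1/2|$, which is half of
$|1/p-1/p'|$.
\end{proof}

\section{Semigroups on subspaces of $\ell^2(Y)$}\label{sec:Hilbert}
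If we allow subspaces, the ladder can be built from an arbitrarily slow failure
of Parseval's identity.

\begin{theorem}\label{th:Hilbert}
For a Banach space $Y$ and $\alpha>0$, the following are equivalent.
\begin{enumerate}
\item[(a)] $Y$ is isomorphic to a Hilbert space.
\item[(b)] Every $C_0$-semigroup on a closed subspace of $\ell^2(Y)$ satisfies
$\omega_0(T)=s_0(A)$.
\item[(c)] Every $M$-admissible semigroup on a closed subspace of $\ell^2(Y)$,
with $M(s)=O(s^\alpha)$, satisfies $\|T(t)A^{-1}\|=O(t^{-1/\alpha})$.
\end{enumerate}
\end{theorem}
\begin{proof}
The Gearhart--Pr\"uss theorem and Theorem~\ref{th:known}(b) show that (a) implies
(b) and (c). Assume that (a) fails.

Suppose there were a constant $C$ such that $\|m(D)u\|\le C\|u\|$ in
$L^2(\mathbb T;Y)$ for all trigonometric polynomials $u$ and all finitely
supported sequences $m$ of contractions. Fix a unit vector $y_0\in Y$. Using
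rank-one contractions that map $x_k$ to $\|x_k\|y_0$, and others that map
$\|x_k\|y_0$ to $x_k$, we would get
\[
C^{-2}\sum_k\|x_k\|^2\le\Big\|\sum_kx_ke^{ik\theta}\Big\|_{L^2(\mathbb T;Y)}^2
\le C^2\sum_k\|x_k\|^2
\]
for all finite families $(x_k)$. By Kwapie\'n's theorem \cite{K72}, this
two-sided inequality implies (a).

Hence, for each $d\in\mathbb N$, there are $m$ and $u$ as above with
$\|m(D)u\|>2^d\|u\|$. Choose $K\ge d$ so large that $\widehat u$ and $m$ are
supported in $[-N,N]$ and the same inequality holds in $E=L^2(\Gamma;Y)$. This is
possible because Riemann sums converge. Normalize $u$ and multiply $m$ by a
number in $(0,1)$, so that $\|u\|_E=1$ and $\|m(D)u\|_E=2^d$.

For $0\le l\le d$, let $F_l$ be the space $E$ with the norm
\[
\|v\|_l:=\big(4^{-l}\|v\|_E^2+4^{-d}\|m(D)v\|_E^2\big)^{1/2}.
\]
It is isometric to a closed subspace of $E\oplus_2E$, and $S$ is an isometry on
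it. Let $B$ act as the identity map from $F_l$ to $F_{l+1}$. Then $\|B\|\le1$,
and for $l+\nu\le d$,
\[
\|P_kv\|_{l+\nu}^2\le(4^{-l-\nu}+4^{-d})\|v\|_E^2\le2\cdot4^{-\nu}\|v\|_l^2.
\]
Moreover, $\|u\|_0=\sqrt2$ and $\|u\|_d\ge1$. So Lemma~\ref{le:ladder} applies
with $r=2$, $b=2$ and $\rho=1/2$. Denote the resulting operator by $H_d$. The
$\ell^2$-sum of these ladders over $d$ is isometric to a closed subspace of
$\ell^2(Y)$.

The generator $\bigoplus H_d$ has a bounded resolvent on
$\operatorname{Re}\lambda\ge0$, so $s_0<0$ by the Neumann series. By
\eqref{eq:H3}, its semigroup has norm at least $1/64$ at all times. Thus (b)
fails.

Finally, apply Lemma~\ref{le:sum} with $M(s)=(1+s)^\alpha$ and
$\xi_d:=\max\{1,\|H_d\|\}$. For $t_d:=dM(\xi_d)/4$, we obtain
\[
t_d^{1/\alpha}\|T(t_d)A^{-1}\|\ge\frac{1+\xi_d}{256\,\xi_d}\Big(\frac d4\Big)^{1/\alpha}
\to\infty\quad\text{as }d\to\infty.
\]
Thus (c) fails as well.
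\end{proof}

\section{Concluding remarks}\label{sec:remarks}
Let $1\le p\le2\le q<\infty$. Both $\ell^p$ and $\ell^q$ have type $p$ and cotype
$q$. By Corollary~\ref{co:Lp}, an exponent $\beta$ for which
$\omega_\beta(T)\le s_0(A)$ holds on all spaces of this type and cotype must
satisfy
\[
\beta\ge\max\{2/p-1,\ 1-2/q\}.
\]
This disproves \eqref{eq:conj} whenever $q\ne p'$. It also shows that the
exponent $2/p-2/q$ of \cite{RV18} is optimal when $p=2$ or $q=2$. For $p<2<q$ we
have not found the optimal exponent. Since $\ell^2(Y)$ has the same type and
cotype as $Y$, Theorem~\ref{th:loss} reduces that problem to one that does not
involve semigroups.

\begin{question}
For $1<p<2<q<\infty$, what is the supremum of $\gamma(Y)$ over all spaces of type
$p$ and cotype $q$?
\end{question}

The spaces $F_l$ in the proof of Theorem~\ref{th:Hilbert} are graphs of
multipliers, and we have no uniform bound for projections onto them.

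\begin{question}
Does Theorem~\ref{th:Hilbert} remain true if (b) and (c) are required only on
$\ell^2(Y)$ itself?
\end{question}

\end{document}
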